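# Extremal signatures for all non-atomic measures, and a weighted Logan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Littmann and Spanier constructed an extremal signature sgn(AB), with A − iB a Hermite–Biehler function, for the measures dx/M, where M is a positive entire function of Cartwright class. They asked for an extension to more general measures, and for a description of all extremal signatures for dx/M. We show that a signature of their form exists for every locally finite non-atomic measure μ, provided the space of approximants is neither zero nor dense in L¹(μ). Non-density is also necessary. If μ has full support, these signatures are generated by a single phase function. For every measurable weight comparable to some 1/M, we give a bijection between inner functions and real extremal signatures. For the weight 1/M itself the bijection is explicit.

## 1. Introduction

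### 1.1. Setting

Throughout, τ > 0, and μ is a nonzero, locally finite, positive Borel measure on ℝ without atoms. Let $\mathcal B(\tau)$ be the space of entire functions of exponential type at most τ, and put $\mathcal B_1(\mu,\tau)=\mathcal B(\tau)\cap L^1(\mu)$. An entire function is *real* if it is real on ℝ. Let $X\subset Y$ be the spaces of real functions in $\mathcal B(\tau)$ with, respectively,

$$\|F\|_X=\int|F|\,d\mu<\infty,\qquad \|G\|_Y=\int\frac{|G(x)|}{1+x^2}\,d\mu(x)<\infty .$$

Thus $\mathcal B_1(\mu,\tau)=X+iX$.

A function $\psi\in L^\infty(\mu)$ is *high-pass* if $\int F\psi\,d\mu=0$ for all $F\in X$. It is an *extremal signature* if also $|\psi|=1$ μ-a.e. If $X=\{0\}$, every bounded function is high-pass and there is nothing to study.

An entire function $E=A-iB$, with $A,B$ real entire, is *Hermite–Biehler* if $|E^*|<|E|$ in the upper half-plane $\mathbb C^+$. Here $E^*=A+iB$.

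**Definition.** A function $L\in Y\setminus\{0\}$ is *canonical* if $\operatorname{sgn}L$ is an extremal signature.

Canonical functions of Laguerre–Pólya class are what the method of [LS] needs in order to produce best $L^1(\mu)$-approximations.

### 1.2. Known results

For Lebesgue measure, $\sin(\tau z-\theta)$ is canonical. This underlies the classical work of Krein and Sz.-Nagy. Logan [Lo] parametrized the real signatures for Lebesgue measure by inner functions; see [Sh, §7.6].

Let $M$ be entire, of exact exponential type $\tau_0\le\tau$, and such that

$$M>0\ \text{on }\mathbb R,\qquad \int\frac{\log^+M(x)}{1+x^2}\,dx<\infty. \tag{1}$$

Littmann and Spanier write $M=EE^*$ with $E=A-iB$ Hermite–Biehler of type τ/2. Their main theorem [LS, Theorem 1] says that $\operatorname{sgn}(AB)$ is an extremal signature for $dx/M$. See [GV] and [Go2, §6.5] for related work on these weights, and [Yu] for an $L^1$ extremal problem on systems of intervals. Two problems are posed in [LS]:

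1. Characterize all extremal signatures for $dx/M$.
2. Extend the theorem to more general measures. The measure $x^2dx$ is given as an example.

Later work yields particular signatures for power weights. For $d>0$, let $\phi_d$ minimize $\int|F||x|^{d-1}dx$ over $F\in\mathcal B(1)$ with $F(0)=1$. This Hörmander–Bernhardsson function is even, has only real simple zeros, and satisfies

$$\int F\operatorname{sgn}(\phi_d)\,|x|^{d-1}dx=c_dF(0)\qquad\text{for }F\in\mathcal B_1(|x|^{d-1}dx,1);$$

see [DGT] and [GRR]. For integer $d$, differential equations for $\phi_d$ were found in [BORS], [Go1] and [GRR]. Applying the identity to $x^2F$ and to $xF$ shows that, for τ = 1, $\phi_d$ is canonical for $|x|^{d+1}dx$ and $z\phi_d$ is canonical for $|x|^d dx$.

All these results concern special weights. I know of no earlier existence theorem for general measures, and of no earlier weighted version of Logan's parametrization.

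### 1.3. New results

The first theorem solves Problem 2, with a necessary and sufficient condition.

**Theorem 1.** *Suppose $X\ne\{0\}$. The following are equivalent.*

- (a) *$\mathcal B_1(\mu,\tau)$ is not dense in $L^1(\mu)$.*
- (b) *An extremal signature exists.*
- (c) *There is a Hermite–Biehler function $E=A-iB\in\mathcal B(\tau/2)$ such that $\operatorname{sgn}(AB)$ is an extremal signature and $\int|AB|(1+x^2)^{-1}d\mu<\infty$.*

*When these conditions hold:*

- (i) *For every $\zeta\in\mathbb C^+$ and $c\in\mathbb C\setminus\{0\}$ there is a canonical $L$ with $L(\zeta)=c$. Such functions are exactly the minimizers of $\int|G(x)|\,|x-\zeta|^{-2}d\mu$ over $G\in Y$ with $G(\zeta)=c$. They all have the same sign μ-a.e.*
- (ii) *Every canonical $L$ has only real simple zeros, so it is of Laguerre–Pólya class. It has a factorization $L=AB$ as in (c). No nonzero $F\in X$ vanishes at all zeros of $L$.*

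Atoms cannot be allowed in general. For $\mu=dx+a\delta_0$ the function $\sin\tau x$ is high-pass, so (a) holds. But testing against $\big(\sin(\tau x/2)/(\tau x/2)\big)^2$ shows that (b) fails when $a>2\pi/\tau$.

**Theorem 2.** *Suppose that $X\neq\{0\}$, that (a) holds, and that $\operatorname{supp}\mu=\mathbb R$. For each $\theta\in\mathbb R$ there is exactly one canonical function $L_\theta$ with $L_\theta(i)=e^{i\theta}$, and every canonical function is a positive multiple of some $L_\theta$. There is a continuous, strictly monotone $\varphi:\mathbb R\to\mathbb R$ such that*

$$\operatorname{sgn}L_\theta(x)=\operatorname{sgn}\sin(\varphi(x)-\theta)\qquad(x,\theta\in\mathbb R).$$

*In particular, the zeros of non-proportional canonical functions strictly interlace, and each real number is a zero of exactly one canonical function up to a constant factor. Moreover, $e^{ik\varphi}$ is an extremal signature for every odd integer $k$.*

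**Corollary 3.** *Suppose that $\int(1+|x|)^{-N}d\mu<\infty$ for some $N$, and that the density $w$ of the absolutely continuous part of μ satisfies*

$$\int\frac{\log^+(1/w(x))}{1+x^2}\,dx<\infty.$$

*Then Theorems 1 and 2 apply for every $\tau>0$. Each canonical function has exact type τ, and $|\varphi(x)|\sim\tau|x|$ as $x\to\pm\infty$.*

This covers $|x|^\beta dx$ for all $\beta>-1$, and it allows singular continuous parts. It also has a consequence for the Hörmander–Bernhardsson functions. Both $\phi_d$ and $z\phi_{d+1}$ are canonical for $|x|^{d+1}dx$. Hence the positive zeros $t_{d,n}$ of $\phi_d$ satisfy

$$t_{d,n}<t_{d+1,n}<t_{d,n+1}.$$

We turn to Problem 1. Put $dm=dx/(\pi(1+x^2))$. We write $H^p$ for the Hardy space of the disc, transplanted to $\mathbb C^+$ by the map $(z-i)/(z+i)$. Thus $H^p\subset L^p(m)$, and $\int f\,dm=f(i)$ for $f\in H^1$. Unimodular constants count as inner functions, and nonzero constant multiples of outer functions count as outer.

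For $M$ as in (1), let $b$ be the Blaschke product formed from the zeros of $M$ in $\mathbb C^+$, and set

$$\Theta(z)=e^{i(\tau-\tau_0)z}\,b(z).$$

Up to a unimodular constant, this is the function $E^*/E$ of [LS].

**Theorem 4.** *Let $d\mu=v\,dx/M$, where $v$ is any positive measurable function with $v,1/v\in L^\infty$.*

- (a) *For every inner function $J$ there is exactly one outer function $g_J\in H^2$ with*
 $$g_J(i)>0,\qquad |\operatorname{Re}(\Theta Jg_J)|=v\quad\text{a.e.}$$
 *It is the unique maximizer of $g(i)$ among all $g\in H^2$ with $g(i)\in\mathbb R$ and $|\operatorname{Re}(\Theta Jg)|\le v$ a.e. The map*
 $$J\longmapsto\operatorname{sgn}\operatorname{Re}(\Theta Jg_J)$$
 *is a bijection from the inner functions onto the real extremal signatures. The constants $J$ correspond exactly to the signs of canonical functions.*
- (b) *Let $v=1$. Then $s\mapsto\psi_s=\frac4\pi\operatorname{Re}\arctan(\Theta s)$ is a bijection from the closed unit ball of $H^\infty$ onto the real high-pass functions bounded by 1. The real extremal signatures are exactly the functions*
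 $$\operatorname{sgn}\operatorname{Re}(\Theta s),\qquad s\ \text{inner},$$
 *and distinct $s$ give distinct signatures.*

Since $\operatorname{Im}(E^*/E)=2AB/M$ on ℝ, the theorem of Littmann and Spanier is the case of (b) in which $s$ is a unimodular constant. Logan's theorem is the case $M=1$. Part (b) also identifies the complex signatures for $dx/M$: they are the unimodular functions of the form $\psi_{s_1}+i\psi_{s_2}$.

Part (a) requires no smoothness. For example, it covers every measurable weight comparable to $(1+|x|)^\beta$, for any $\beta\in\mathbb R$. To see this, take for $M$ the convolution of $(1+|x|)^{-\beta}$ with $(\sin(\tau x/2n)/x)^{2n}$, where $2n>|\beta|+1$.

Section 6 applies these results to best approximation. For general μ, the canonical functions are determined by a convex minimization problem, and no closed formula is claimed.

**Sources of ideas.** First variation and removal of quadratic factors are classical tools in $L^1$ problems; see [KN] and [GRR]. Identity (3) below is standard in weighted approximation; see [Koo]. The use of the arctangent goes back to the Markov moment problem and to Logan. Proposition 8 is analogous to Shnirelman's results on nonlinear Riemann–Hilbert problems with smooth data and finitely many zeros; see [We].

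## 2. Compactness

We use the following standard facts; see [dB], [Ga] and [RR]. Write $z=x+iy$.

A meromorphic function $q\not\equiv0$ in $\mathbb C^+$ has *bounded type* if it is a quotient of bounded analytic functions. In that case

$$\log|q(z)|=\nu(q)\,y+\int\frac{y\,d\eta(t)}{|z-t|^2}+\sum_j\pm\log\Big|\frac{z-\bar z_j}{z-z_j}\Big|,$$

where $\int(1+t^2)^{-1}d|\eta|<\infty$ and $\sum\operatorname{Im}z_j/(1+|z_j|^2)<\infty$. The *mean type* $\nu$ is additive on products. If $q$ is analytic, then $\nu(q)=\limsup_{y\to\infty}y^{-1}\log|q(iy)|$. If $|q|\le1$, then $|q(z)|\le e^{\nu(q)y}$.

Analytic functions with nonnegative real or imaginary part belong to the Smirnov class $N^+$. Nonzero elements of $N^+$ have bounded type and $\nu\le0$. We have $N^+\cap L^p(m)=H^p$.

*Krein's theorem* states that a real entire function $F$ satisfies $F\in\mathcal B(\tau)$ and $\log^+|F|\in L^1(m)$ if and only if $e^{i\tau z}F\in N^+$.

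Let $D_R^+=\{|z|<R,\ y>0\}$. Scaling to $R=1$ shows that the area integrals over $D_R^+$ of the two kernels above are at most

$$\frac{CR^3}{R^2+t^2}\qquad\text{and}\qquad\frac{CR^3\operatorname{Im}z_j}{R^2+|z_j|^2}.$$

So the following integral is finite for each $R$, and dominated convergence gives

$$\iint_{D_R^+}\big|\log|q(z)|-\nu(q)y\big|\,dx\,dy=o(R^3)\qquad(R\to\infty). \tag{2}$$

**Lemma 5.** *Let $F,G$ be nonzero real entire functions, and let $a,\varepsilon\ge0$. If $G\in\mathcal B(a)$ and $F/G$ has bounded type with $\nu(F/G)\le\varepsilon$, then $F\in\mathcal B(a+\varepsilon)$.*

*Proof.* Fix $\delta>0$. Average $\log|F|=\log|G|+\log|F/G|$ over the disc with centre $z$ and radius $\delta|z|$. By subharmonicity, (2), and symmetry in the real axis,

$$\log|F(z)|\le(a+\varepsilon)(1+\delta)|z|+o(|z|).$$

Since δ is arbitrary, the lemma follows. ∎

**Lemma 6.** *Suppose that $X\ne\{0\}$ and that $\mathcal B_1(\mu,\tau)$ is not dense in $L^1(\mu)$. Then every quotient of nonzero elements of $Y$ has bounded type. Every bounded sequence in $Y$ has a subsequence converging locally uniformly in ℂ to an element of $Y$.*

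*Proof.* By the Hahn–Banach theorem there is a real high-pass function ρ with $\|\rho\|_\infty=1$. For $F\in X$ put

$$C_F(z)=\int\frac{F(t)\rho(t)}{t-z}\,d\mu(t),\qquad\text{so that}\quad |C_F(z)|\le\frac{\|F\|_X}{|y|}.$$

The Cauchy transform of a finite real measure is a difference of two functions with nonnegative imaginary part, so it lies in $N^+$. If $F\ne0$, the real measure $F\rho\,d\mu$ is nonzero, because μ has no atoms. Hence $C_F\not\equiv0$ in $\mathbb C^+$.

Fix a nonzero $F_0\in X$. After dividing by a power of $1+z^2$, we may assume that $F_0(i)\neq0$. For nonreal $z$, the function

$$t\mapsto\frac{F(t)F_0(z)-F_0(t)F(z)}{t-z}$$

lies in $\mathcal B_1(\mu,\tau)$. Integrating it against $\rho\,d\mu$ gives

$$F_0\,C_F=F\,C_{F_0}. \tag{3}$$

In particular, $F/F_0$ has bounded type.

*Sequences in $X$.* Let $\|F_n\|_X\le1$. By (3),

$$\log|F_n|\le\log|F_0|-\log|C_{F_0}|-\log|y|$$

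off the real axis. The right side is locally integrable in the plane, by the finiteness of the integral in (2) and by symmetry. The sub-mean value inequality therefore bounds the $F_n$ locally uniformly.

Pass to a subsequence along which $F_n\to F$ locally uniformly and the measures $F_n\rho\,d\mu$ converge weak-* in $C_0(\mathbb R)^*$. Fatou's lemma gives $F\in L^1(\mu)$. It remains to show that $F\in\mathcal B(\tau)$. We may assume that $F$ and all $F_n$ are nonzero.

The function $q=\lim C_{F_n}$ is the Cauchy transform of a finite real measure, and $q=FC_{F_0}/F_0\not\equiv0$. Put $\kappa=\sup_n\nu(C_{F_n})\le0$. Since $|C_{F_n}(z+i)|\le1$ in $\mathbb C^+$, we have

$$|C_{F_n}(iy)|\le e^{\kappa(y-1)}\qquad(y>1).$$

Letting $n\to\infty$ gives $\nu(q)\le\kappa$.

Given $\varepsilon>0$, choose $n$ with $\nu(C_{F_n})>\kappa-\varepsilon$. By (3), $F/F_n=q/C_{F_n}$, and this function has mean type less than ε. Lemma 5 gives $F\in\mathcal B(\tau+\varepsilon)$. As ε is arbitrary, $F\in X$.

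*Sequences in $Y$.* Each $G\in Y$ can be written as

$$G=\ell F_0+(1+z^2)F,$$

where ℓ is the real polynomial of degree at most one with $\ell(i)=G(i)/F_0(i)$. Here $F\in X$ and $\|F\|_X\le\|G\|_Y+C|G(i)|$. This proves the assertion about quotients. It also proves compactness for bounded sequences $G_n$ such that $G_n(i)$ is bounded.

Suppose instead that $|G_n(i)|\to\infty$ along a subsequence. Apply the case just proved to $G_n/|G_n(i)|$. The limit $G$ has $|G(i)|=1$, and $\|G\|_Y=0$ by Fatou's lemma. This is impossible, because μ is nonzero and has no atoms. ∎

## 3. Proof of Theorem 1

A nonzero entire function is nonzero μ-a.e. The implications (c)⇒(b)⇒(a) are immediate. Assume (a). We prove (i) and (ii), which together give (c).

**Existence.** Put $p(z)=(z-\zeta)(z-\bar\zeta)$ and $\|G\|_\zeta=\int|G|p^{-1}d\mu$. This norm is equivalent to $\|G\|_Y$.

Dividing a nonzero element of $X$ by a power of $p$ gives $F\in X$ with $F(\zeta)\neq0$. So the set $\{G\in Y:G(\zeta)=c\}$ contains $\ell F$ for a suitable real polynomial ℓ of degree at most one. This set is a coset of $pX$. By Lemma 6 and Fatou's lemma, it contains an element $L$ of least norm $\|\cdot\|_\zeta$.

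For any such minimizer and any $F\in X$, dominated convergence gives

$$0=\frac{d}{dt}\Big|_{t=0}\|L+tpF\|_\zeta=\int F\operatorname{sgn}L\,d\mu .$$

Thus $L$ is canonical.

Conversely, let $L$ be canonical, and let $G\in Y$ satisfy $G(\zeta)=L(\zeta)$. Then $(G-L)/p\in X$, so

$$\|L\|_\zeta=\int\frac{G\operatorname{sgn}L}{p}\,d\mu\le\|G\|_\zeta . \tag{4}$$

Equality holds only if $\operatorname{sgn}G=\operatorname{sgn}L$ μ-a.e. This proves (i).

**Zeros.** Let $L$ be canonical. Suppose that $a$ is a nonreal zero or a multiple real zero of $L$. Then $F=L/((z-a)(z-\bar a))$ lies in $X$, and $\int F\operatorname{sgn}L\,d\mu=\|F\|_X>0$. This is a contradiction, so all zeros are real and simple. The same argument with $F=L$ shows that $\int|L|\,d\mu=\infty$.

**Growth.** Let $F\in X$ and $y>0$, with $F(iy)\neq0$. Let ℓ be the real polynomial of degree at most one with $\ell(iy)=L(iy)/F(iy)$. By the Cauchy–Schwarz inequality, $|\ell(x)|\le|\ell(iy)|\sqrt{x^2+y^2}/y$. So (4), with $\zeta=iy$ and $G=\ell F$, gives $\|L\|_{iy}\le|\ell(iy)|\,\|F\|_X/y^2$. Hence

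$$\Big|\frac{F(iy)}{L(iy)}\Big|\le\|F\|_X\Big(\int\frac{y^2|L(x)|}{x^2+y^2}\,d\mu(x)\Big)^{-1}\longrightarrow0\qquad(y\to\infty). \tag{5}$$

The inequality is trivial when $F(iy)=0$, and the limit follows by monotone convergence.

Suppose that a nonzero $F\in X$ vanishes at all zeros of $L$. Then $F/L$ is real entire. It has bounded type by Lemma 6, and $\nu(F/L)\le0$ by (5). By Lemma 5 with $G=1$, it has exponential type zero. It is bounded on the imaginary axis, so it is constant by the Phragmén–Lindelöf principle. By (5) the constant is zero, a contradiction.

Consequently $L$ has at least $\dim X\ge1$ zeros.

**Factorization.** For $z\in\mathbb C^+$ put

$$r(z)=\exp\int_{\{L<0\}}\Big(\frac1{t-z}-\frac t{1+t^2}\Big)dt .$$

Since $L$ changes sign, $0<\arg r<\pi$. Thus both $r$ and $-1/r$ have positive imaginary part, and $\nu(r)=0$.

Up to a positive constant, a component $(a,a')$ of $\{L<0\}$ contributes the factor $(a'-z)/(a-z)$ to $r$. Components $(a,\infty)$ and $(-\infty,a')$ contribute $1/(a-z)$ and $z-a'$. So $r$ extends to a real meromorphic function on ℂ with the same sign as $L$ on ℝ. Its zeros and poles are simple, and together they are exactly the zeros of $L$.

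Therefore $L/r$ and $Lr$ are entire and nonnegative on ℝ, and all their zeros are double. Write $L/r=A^2$ with $A$ real entire, and put $B=rA$. Then $B^2=Lr$, so $B$ is real entire, and $AB=L$.

Lemma 5 gives $A^2,B^2\in\mathcal B(\tau)$. Hence $E=A-iB\in\mathcal B(\tau/2)$. Finally, $A$ has no zeros in $\mathbb C^+$, and there

$$|E^*/E|=\frac{|1+ir|}{|1-ir|}<1 .$$

So $E$ is Hermite–Biehler. ∎

## 4. Proofs of Theorem 2 and Corollary 3

**Uniqueness.** Suppose that canonical functions $L,\tilde L$ have the same sign μ-a.e. Since μ has full support, $L\tilde L\ge0$ on ℝ. Their zeros are real and simple, so they coincide. Hadamard's theorem gives $L/\tilde L=Ce^{az}$ with $C>0$ and $a$ real. This quotient has bounded type by Lemma 6, so (2) forces $a=0$.

With Theorem 1(i), this shows that $L_\theta$ exists and is unique. In particular, $L_{\theta+\pi}=-L_\theta$. A canonical function does not vanish at $i$, so it is a positive multiple of some $L_\theta$.

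**Interlacing.** Let $L,\tilde L$ be canonical and not proportional, and let $a<a'$ be consecutive zeros of $L$. Suppose that $\tilde L$ has no zero in $(a,a')$. After replacing $\tilde L$ by $-\tilde L$ if necessary, the two functions have the same sign on this interval.

The function $F=L/((z-a)(z-a'))$ lies in $X$, and it has the sign of $L$ outside $[a,a']$. Hence

$$F\cdot(\operatorname{sgn}L-\operatorname{sgn}\tilde L)\ge0\qquad\mu\text{-a.e.}$$

The integral of this function is zero. So the signs agree μ-a.e., which contradicts the previous step. Thus $\tilde L$ has a zero in $(a,a')$.

It follows that $L$ and $\tilde L$ have no common zero. Indeed, suppose that $a$ is one. If $L\tilde L$ has no other zero, the two signs agree up to a constant factor, and the functions are proportional. Otherwise, let $a'\neq a$ be a zero of $L\tilde L$ nearest to $a$. Then $a$ and $a'$ are consecutive zeros of one function, and the other has no zero strictly between them. Both cases are impossible.

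**Continuity.** The function $n(c)=\min\{\|G\|_Y:G\in Y,\ G(i)=c\}$ is a norm on the real vector space ℂ, so it is continuous. Let $\theta_j\to\theta$. By Lemma 6, every subsequence of $L_{\theta_j}$ has a further subsequence converging locally uniformly to some $G\in Y$. This limit satisfies $G(i)=e^{i\theta}$ and, by Fatou's lemma, $\|G\|_Y\le n(e^{i\theta})$. So $G=L_\theta$. Hence $L_{\theta_j}\to L_\theta$ locally uniformly.

**The phase.** Fix $x\in\mathbb R$. The continuous function $\theta\mapsto L_\theta(x)$ changes sign when θ increases by π, so it has a zero. The zero is unique modulo π, because non-proportional canonical functions have no common zero.

This defines a map $\mathbb R\to\mathbb R/\pi\mathbb Z$. Its graph is closed and its target is compact, so it is continuous. Let $\varphi:\mathbb R\to\mathbb R$ be a continuous lift.

Suppose that $x_j\ne x_j'$ both tend to $x$ and that $\varphi(x_j)=\varphi(x_j')$. Then Hurwitz's theorem gives a multiple zero of $L_{\varphi(x)}$ at $x$, which is impossible. So φ is locally injective, and therefore strictly monotone.

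On the connected set $\{(x,\theta):0<\varphi(x)-\theta<\pi\}$, the function $L_\theta(x)$ is continuous and nonzero. After adding π to φ if necessary, it is positive there. The formula for $\operatorname{sgn}L_\theta$ now follows from $L_{\theta+\pi}=-L_\theta$.

Finally, for odd $k$,

$$\int_0^{2\pi}\operatorname{sgn}\sin(\varphi(x)-\theta)\,e^{ik\theta}\,d\theta=\frac4{ik}\,e^{ik\varphi(x)}.$$

By Fubini's theorem, $e^{ik\varphi}$ is high-pass. This proves Theorem 2. ∎

**Proof of Corollary 3.** Since $w>0$ a.e., μ has full support. The functions $S_n(z)=(\sin(\tau z/n)/z)^n$ lie in $X$ for all large $n$.

For $G\in Y$ we have $\log^+|G|\le|G|w+\log^+(1/w)\in L^1(m)$. By Krein's theorem, $e^{i\tau z}G\in N^+$.

Let $O$ be an outer function with $|O|=\min(w,1)$ on ℝ. For $F\in X$, the function $(1+z^2)Fe^{i\tau z}O$ lies in $N^+\cap L^1(m)=H^1$ and vanishes at $i$. Hence $\int Fe^{i\tau x}O\,dx=0$. So $e^{i\tau x}O/w$, redefined as zero on a Lebesgue null set carrying the singular part of μ, is a nonzero high-pass function. Thus (a) holds.

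By (5) with $F=S_n$, every canonical function $L$ has mean type τ, and hence exact type τ. By the Cartwright–Levinson theorem [Koo, Ch. III], the zeros of a real entire function of exact type τ with $\log^+|L|\in L^1(m)$ have density $\tau/\pi$ in each of the half-planes $\pm\operatorname{Re}z>0$. Since φ changes by π between consecutive zeros of $L$, we get $|\varphi(x)|\sim\tau|x|$. ∎

## 5. Parametrization by inner functions

For a nonconstant inner function $I$, put

$$Y_I=\{U\in L^1(m):U\text{ is real},\ IU\in H^1\},\qquad [U]_I=(IU)(i),$$

and let $X_I=\{U\in Y_I:[U]_I=0\}$. A nonzero element of $Y_I$ is nonzero a.e.

**Lemma 7.** *Every $g\in H^2$ satisfies*

$$(1-|I(i)|^2)\,\|g\|_2^2\le2\|\operatorname{Re}(Ig)\|_2^2. \tag{6}$$

*A real function $u\in L^\infty(m)$ annihilates $X_I$ if and only if $u=\operatorname{Re}(Ig)$ for some $g\in H^2$. In that case $g$ is unique, and*

$$\int uU\,dm=\operatorname{Re}\big(g(i)[U]_I\big)\qquad(U\in Y_I). \tag{7}$$

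*Proof.* Put $f=Ig$. Then $2\|\operatorname{Re}f\|_2^2=\|g\|_2^2+\operatorname{Re}(f(i)^2)$ and $|f(i)|\le|I(i)|\,\|g\|_2$. This proves (6), and hence the uniqueness of $g$. It also shows that $\operatorname{Re}(IH^2)$ is a closed subspace of real $L^2(m)$.

If a real $U\in L^2(m)$ is orthogonal to this subspace, then $\int IUg\,dm=0$ for all $g\in H^2$. So $IU$ lies in $H^2$ and vanishes at $i$, and therefore $U\in X_I$. Hence every $u$ that annihilates $X_I$ lies in $\operatorname{Re}(IH^2)$.

It remains to prove (7), which gives the converse. Let $u=\operatorname{Re}f$ be bounded, with $f=Ig$. Then $|\operatorname{Re}f|\le\|u\|_\infty$ in $\mathbb C^+$. For $0<\varepsilon\le1$ put

$$f_\varepsilon=\frac{\sinh(\varepsilon f)}{\varepsilon}=Ig_\varepsilon,\qquad g_\varepsilon=g\,\frac{\sinh(\varepsilon f)}{\varepsilon f}.$$

Both $\sinh\xi$ and $(\sinh\xi)/\xi$ are bounded on vertical strips. So $g_\varepsilon$ lies in $H^2$ and has bounded boundary values, which gives $g_\varepsilon\in H^\infty$. Consequently

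$$\int f_\varepsilon U\,dm=\int g_\varepsilon\cdot IU\,dm=g_\varepsilon(i)[U]_I .$$

We have $|\operatorname{Re}f_\varepsilon|\le\sinh\|u\|_\infty$, and $\operatorname{Re}f_\varepsilon\to u$ a.e. as $\varepsilon\to0$. Taking real parts and using dominated convergence gives (7). ∎

The next result says that an analytic function can be prescribed by its inner factor together with the modulus of its real part.

**Proposition 8.** *Let $v>0$ with $v,1/v\in L^\infty$, and let $I$ be a nonconstant inner function. For $g\in H^2$ the following are equivalent.*

- (A) *$g$ is outer and $|\operatorname{Re}(Ig)|=v$ a.e.*
- (B) *$\operatorname{Re}(Ig)=v\operatorname{sgn}U$ a.e. for some nonzero $U\in Y_I$.*

*Exactly one such $g$ has $g(i)>0$. It is the unique maximizer of $g(i)$ among those elements of*

$$K=\{g\in H^2:|\operatorname{Re}(Ig)|\le v\ \text{a.e.}\}$$

*that are real at $i$.*

*Proof.* **(B)⇒(A).** Clearly $|\operatorname{Re}(Ig)|=v$. Suppose that $g=Jg_1$, with $J$ a nonconstant inner function and $g_1\in H^2$. Put $a=J(i)$ and $U_1=|1-\bar aJ|^2U$. Then

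$$IJU_1=IU\,(1-\bar aJ)(J-a),$$

so $U_1\in X_{IJ}$. Lemma 7, applied to $IJ$, gives

$$0=\int\operatorname{Re}(IJg_1)\,U_1\,dm=\int v|U_1|\,dm>0 .$$

This contradiction shows that $g$ is outer.

**(A)⇒(B).** Put $f=Ig$. On ℝ, put $\psi=\operatorname{sgn}\operatorname{Re}f$ and $\alpha=\arg(\psi f)\in(-\pi/2,\pi/2)$. Choose $k\in H^2$ with $\operatorname{Im}k=\alpha$ a.e., and let $h=e^k$.

Then $\operatorname{Re}h>0$ in $\mathbb C^+$. Hence $h\in N^+$, and the boundary values of the positive harmonic function $\operatorname{Re}h$ lie in $L^1(m)$.

The boundary function $U=h/f=\psi|h/f|$ is real and has sign ψ. Moreover,

$$v|U|=U\operatorname{Re}f=\operatorname{Re}h,$$

so $U\in L^1(m)$. Since $g$ is outer, $IU=h/g\in N^+\cap L^1(m)=H^1$. This proves (B).

**Uniqueness.** Let $g$ and $U$ satisfy (B), and put $c=[U]_I$. By (7), every $\tilde g\in K$ satisfies

$$\operatorname{Re}(c\,\tilde g(i))=\int U\operatorname{Re}(I\tilde g)\,dm\le\int v|U|\,dm=\operatorname{Re}(c\,g(i)). \tag{8}$$

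Equality forces $\operatorname{Re}(I\tilde g)=v\operatorname{sgn}U$, and then $\tilde g=g$ by (6).

The right side of (8) is positive. So if $g(i)>0$, then $\operatorname{Re}c>0$, and (8) shows that $g$ is the unique maximizer described in the statement. Hence there is at most one such $g$.

**Existence.** The set $K$ is convex and closed in $H^2$, and it is bounded by (6). So it is weakly compact, and $W=\{g(i):g\in K\}$ is compact and convex. Since small constants lie in $K$, the set $W$ contains a disc about 0.

Let $r=\max(W\cap\mathbb R)>0$, and choose $g_0\in K$ with $g_0(i)=r$. As $r$ is a boundary point of $W$, there is $c\neq0$ such that

$$\operatorname{Re}(c\,g(i))\le\operatorname{Re}(c\,g_0(i))\qquad(g\in K). \tag{9}$$

We minimize $\int v|U|\,dm$ over $U\in Y_I$ with $[U]_I=c$. This set is nonempty. Indeed, $[2\operatorname{Re}(\lambda I)]_I=\bar\lambda+\lambda I(i)^2$, and this expression takes every complex value because $|I(i)|<1$.

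Komlós's theorem [Kom] says that a bounded sequence in $L^1(m)$ has a subsequence whose arithmetic means converge a.e. By convexity, the means of a minimizing sequence are again minimizing. So there is a minimizing sequence $U_n$ converging a.e. to some $U$, and $U\in L^1(m)$ by Fatou's lemma.

The sequence is bounded in $L^1(m)$, so the functions $|U_n-U|^{1/2}$ are uniformly integrable. Hence $U_n\to U$ in $L^{1/2}(m)$. The space $H^{1/2}$ is complete, and evaluation at $i$ is continuous on it. Therefore $IU\in H^{1/2}\cap L^1(m)=H^1$ and $[U]_I=c$. By Fatou's lemma, $U$ is a minimizer.

Since $U\ne0$ a.e., differentiation in the directions of $X_I$ shows that $v\operatorname{sgn}U$ annihilates $X_I$. By Lemma 7, $v\operatorname{sgn}U=\operatorname{Re}(Ig)$ for some $g\in K$. By (9), equality holds in (8) for $\tilde g=g_0$. So $g_0=g$, and this function satisfies (B) and $g(i)=r>0$. ∎

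**Proof of Theorem 4(a).** The function Θ is nonconstant. Otherwise $M$ would have no zeros and $\tau_0=\tau>0$, whereas a zero-free $M$ of exponential type satisfying (1) is constant.

The canonical factorization of $M$ in $\mathbb C^+$ is $M=e^{-i\tau_0z}bO$ with $O$ outer. Thus $M/\Theta=e^{-i\tau z}O$.

We claim that $G\mapsto G/M$ maps $Y$ onto $Y_\Theta$. Let $G\in Y$. Then $G/M\in L^1(m)$ and $\log^+|G|\le|G|/M+\log^+M$. By Krein's theorem,

$$\Theta G/M=e^{i\tau z}G/O\in N^+\cap L^1(m)=H^1. \tag{10}$$

Conversely, let $U\in Y_\Theta$, and put $G=(\Theta U)\,e^{-i\tau z}O$ in $\mathbb C^+$. The factor $e^{-i\tau z}O=M/\Theta$ is analytic across ℝ. So $G(\cdot+iy)$ tends to the real function $MU$ in $L^1_{\rm loc}(\mathbb R)$ as $y\downarrow0$. By reflection and Morera's theorem, $G$ extends to a real entire function. Krein's theorem gives $G\in\mathcal B(\tau)$, so $G\in Y$. This proves the claim.

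By (10), $G/M\in X_\Theta$ exactly when $G(i)=0$, that is, when $G\in(1+z^2)X$. For $F\in X$ we have

$$\int F\psi\,d\mu=\pi\int\frac{(1+x^2)F}{M}\,v\psi\,dm .$$

So Lemma 7 shows that, for real bounded ψ,

$$\psi\text{ is high-pass}\iff v\psi=\operatorname{Re}(\Theta q)\ \text{ for some }q\in H^2, \tag{11}$$

and that $q$ is then unique.

The real signatures therefore correspond bijectively to the functions $q\in H^2$ with $|\operatorname{Re}(\Theta q)|=v$. Each such $q$ factors uniquely as $Jg$, with $J$ inner, $g$ outer and $g(i)>0$. By Proposition 8 with $I=\Theta J$, each inner function $J$ arises from exactly one $q$, and its outer factor has the stated extremal property.

Finally, $J$ is constant exactly when $q$ is outer. By Proposition 8 with $I=\Theta$, this happens exactly when ψ is the sign of an element of $Y_\Theta=Y/M$. Equivalently, ψ is the sign of a canonical function. ∎

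**Proof of Theorem 4(b).** The function $T(\xi)=\frac4\pi\arctan\xi$ maps the unit disc conformally onto the strip $\{|\operatorname{Re}\xi|<1\}$, and $T(0)=0$.

Let $\|s\|_\infty\le1$. Then $f=T(\Theta s)$ has bounded real part, so $f\in H^2$. Since $|T(\xi)/\xi|\le C(1+|T(\xi)|)$, we also have $f/\Theta\in H^2$. By (11), $\psi_s$ is high-pass. The uniqueness in (11) shows that $\psi_s$ determines $f$, and hence $s$.

Conversely, let ψ be real and high-pass with $|\psi|\le1$. Write $\psi=\operatorname{Re}f$ with $f=\Theta q$ as in (11). A nonzero constant has no nonconstant inner factor, so the maximum principle gives $|\operatorname{Re}f|<1$ in $\mathbb C^+$.

The function $T^{-1}(\xi)/\xi$ is bounded on the strip. Hence $s=T^{-1}(f)/\Theta$ is the product of $q$ and a bounded analytic function, so $s\in H^2$. Its boundary values have modulus at most 1. Thus $\|s\|_\infty\le1$ and $\psi=\psi_s$.

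The boundary values of $\Theta s$ equal $\pm i$ only on a null set. At all other points of the closed disc, $|\operatorname{Re}T(\xi)|=1$ exactly when $|\xi|=1$, and then $\operatorname{Re}T(\xi)=\operatorname{sgn}\operatorname{Re}\xi$. So $\psi_s$ is a signature exactly when $s$ is inner, and in that case $\psi_s=\operatorname{sgn}\operatorname{Re}(\Theta s)$. ∎

## 6. Best approximations

We now extend the constructions of best approximations in [LS] to general measures. Call $F\in\mathcal B(\tau)$ a *best approximation* to $f$ if $\int|f-F|\,d\mu$ is finite and minimal over $\mathcal B(\tau)$. We do not require $f\in L^1(\mu)$.

**Theorem 9.** *Assume the hypotheses of Theorem 2 and $\dim X\ge2$. (Both hold under the assumptions of Corollary 3.) Let σ be a finite positive measure on $[0,\infty)$. In each case below, $f$ has a best approximation $F$ with $(f-F)L\ge0$ on ℝ.*

1. *$f(x)=\ell(x)/|x-\zeta|^2$, where $\zeta\in\mathbb C^+$ and $\ell\neq0$ is a real polynomial of degree at most one. Here $L$ is the canonical function with $L(\zeta)=\ell(\zeta)$.*
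2. *$f(x)=\int e^{-\lambda x}d\sigma(\lambda)$ for $x>0$, and $f(x)=0$ for $x\le0$. Here $L$ is the canonical function with $L(0)=0$ and $L'(0)=1$.*
3. *μ is even and $f(x)=\int e^{-\lambda x^2}d\sigma(\lambda)$. Here $L$ is the even canonical function with $L(0)=1$.*

*In cases 1 and 3 the best approximation is unique. If $f\in L^1(\mu)$, the error equals $\int f\operatorname{sgn}L\,d\mu$.*

Case 1 covers the Poisson and conjugate Poisson kernels, with no symmetry assumption on μ. Case 3 covers $e^{-\lambda|x|^\gamma}$ for $0<\gamma\le2$.

*Proof.* It suffices to find a real $F\in\mathcal B(\tau)$ with $f-F\in L^1(\mu)$ and $(f-F)L\ge0$. Indeed, if $\tilde F\in\mathcal B(\tau)$ has finite error, then $F-\tilde F\in\mathcal B_1(\mu,\tau)$, and so

$$\int|f-F|\,d\mu=\int(f-\tilde F)\operatorname{sgn}L\,d\mu\le\int|f-\tilde F|\,d\mu. \tag{12}$$

When $f\in L^1(\mu)$, the choice $\tilde F=0$ gives the error formula.

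In case 1, take $F=(\ell-L)/((z-\zeta)(z-\bar\zeta))$.

For the other cases we use the interpolation method of [CL] and [LS], which rests on Schoenberg's theory of Pólya frequency functions. We include the short argument. Let

$$\Lambda(z)=e^{az}\prod_j(1-z/\xi_j)\,e^{z/\xi_j},$$

where $a$ and the $\xi_j\neq0$ are real, $\sum\xi_j^{-2}<\infty$, and there is at least one factor.

Let $e_j$ be independent exponential random variables with mean 1. The series $-a+\sum_j(e_j-1)/\xi_j$ converges in mean square. Its sum has a density $\omega\le|\xi_1|$, because the first random summand does. Multiplying characteristic functions gives

$$\frac1{\Lambda(z)}=\int e^{zt}\omega(t)\,dt\qquad(\operatorname{Re}z=0).$$

For $\lambda\ge0$ define

$$P_\lambda(z)=\begin{cases}\displaystyle\Lambda(z)\int_\lambda^\infty e^{z(t-\lambda)}\omega(t)\,dt,&\operatorname{Re}z\le0,\\[2ex] \displaystyle e^{-\lambda z}-\Lambda(z)\int_{-\infty}^\lambda e^{z(t-\lambda)}\omega(t)\,dt,&\operatorname{Re}z\ge0.\end{cases}$$

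The two formulas agree on the imaginary axis, so $P_\lambda$ is entire by Morera's theorem. Also $|P_\lambda|\le1+|\Lambda|$. For real $x\neq0$,

$$\mathbf 1_{x>0}\,e^{-\lambda x}-P_\lambda(x)=\operatorname{sgn}(x)\,\Lambda(x)R_\lambda(x),\qquad 0\le R_\lambda(x)\le\min\big(1,|\xi_1/x|\big). \tag{13}$$

Put $P=\int P_\lambda\,d\sigma(\lambda)$. This function is real entire, and $|P|\le C(1+|\Lambda|)$.

In case 2, the function $L$ exists by Theorem 2, and it has at least two zeros by Theorem 1(ii). Take $\Lambda=L/z$ and $F=P\in\mathcal B(\tau)$. By (13), $(f-F)L\ge0$ and $|f-F|\le C|\Lambda|/(1+|x|)$. This bound is μ-integrable because $L\in Y$.

In case 3, $L_0(-z)$ is canonical and equals 1 at $i$. By uniqueness, $L_0$ is even. Its zeros are simple, so $L_0(0)\neq0$. Write $L=L_0/L_0(0)=\Lambda(z^2)$. By Hadamard's theorem, Λ has the form above. Take $F(z)=P(z^2)$. Then $|F|\le C(1+|L|)$, so $F\in\mathcal B(\tau)$. By (13), $(f-F)L\ge0$ and $|f-F|\le C|L|/(1+x^2)$, which is μ-integrable.

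Finally, $f$ is continuous in cases 1 and 3. Equality in (12) forces $(f-\tilde F)L\ge0$ μ-a.e., and hence everywhere on ℝ. So $\tilde F$ is real, and $\tilde F=f=F$ at every zero of $L$. By Theorem 1(ii), $\tilde F=F$. ∎
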